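\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\AST}{AST}
\DeclareMathOperator{\gpast}{ast}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GIso}{GIso}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ST}{ST}

\begin{document}

\title{Cyclic extensions and the Sato--Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

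\begin{abstract}
Banaszak and Kedlaya showed that the Sato--Tate conjecture over a number field $K$ is
equivalent to the same conjecture over all fields $K \subset K_1 \subset K_0$ with
$K_0/K_1$ cyclic, where $K_0$ is the field over which the $l$-adic monodromy group
becomes connected. We give a short proof which uses no representation theory of compact
or finite groups. It rests on one observation: the conjecture over an intermediate field
is the conjecture over $K$ for test functions supported on the corresponding open
subgroup. The proof works in every weight and for every $l$, treats both versions of the
Sato--Tate group together, and needs none of the hypotheses on homotheties and cyclotomic
fields in the original theorem. We first treat $l$-adic representations and then motives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Serre \cite[\S 8.3]{Se12} attaches to a pure $l$-adic representation over a number field
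$K$ a compact Lie group and a sequence of conjugacy classes in it. The Sato--Tate
conjecture predicts that these classes are equidistributed. The group is usually
disconnected, so one would like to compare the conjecture over $K$ with the conjecture
over the field $K_0$ cut out by the components of the monodromy group.

Banaszak and Kedlaya took up this question in \cite{BK2, BK3}. The equivalence of the two
conjectures was asserted in \cite[Theorem 6.12]{BK2}, but \cite[Remark 11.13]{BK3} records
that it was not proved. In its place stands the main equidistribution theorem of
\cite{BK3}, Theorem 11.12 there:
\begin{equation}\label{main}
\text{Sato--Tate over } K \iff
\begin{array}{l}
\text{Sato--Tate over every } K_1 \text{ such that}\\
K \subset K_1 \subset K_0 \text{ and } K_0/K_1 \text{ is cyclic.}
\end{array}
\end{equation}
It is stated for a polarized representation $\rho_l$ and for its sum $\widetilde\rho_l$
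with the cyclotomic character. Its proof passes to characters by the Peter--Weyl theorem,
extends Artin's induction theorem to compact groups, and compares double cosets in a Galois
group, an algebraic group and a compact group. The comparison uses coset representatives in
the Sato--Tate group which are images of Galois elements. These are constructed in
\cite[\S\S 5--7]{BK3}, using Hodge--Tate theory, Bogomolov's theorem, and extra hypotheses on
homotheties and cyclotomic fields. The purpose of this note is to prove \eqref{main}
without any of these steps.

The model for the argument is the reduction of Chebotarev's theorem to cyclic extensions by
Deuring \cite{Deu} and MacCluer \cite{Mac}; see \cite[\S 2]{Se81} for a quantitative form.
For elliptic curves together with a finite Galois extension, that reduction was used by
Murty and Murty \cite{MM} and by Fit\'e and Sutherland \cite[\S 3.2.3]{FS}. Its basic
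ingredient, the classical correspondence between primes of degree one and cosets fixed by
Frobenius, also enters \cite[Lemma 11.8]{BK3}. We depart from \cite{BK3} at two points.
First, we apply the correspondence to arbitrary continuous functions extended by zero, so
that cutting a function into pieces replaces Artin induction. Second, we match Galois elements
with elements of the Sato--Tate group only in the finite quotient $\Gal(K_0/K)$, so that no
special representatives have to be found.
\medskip

The note is arranged as follows.
\medskip

In \S\ref{groups} we define the Sato--Tate groups and the Frobenius classes, and check that
the conjecture is well posed. This material is standard, and is included to keep the proof
independent of \cite{BK2, BK3}.
\medskip

In \S\ref{reduction} we prove \eqref{main} (Theorem \ref{main theorem}). If $D_L(f,x)$ is
the error in the Sato--Tate law over $L$ for a test function $f$, then
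Proposition \ref{comparison} gives
$$
D_L(f,x) = [L:K]\, D_K(f,x) + O(\sqrt{x}\,)
$$
for $K \subset L \subset K_0$ and $f$ supported on the Sato--Tate group of $L$. The theorem
follows at once. The only analytic input is the prime ideal theorem.
\medskip

In \S\ref{motives} we deduce the version for motives, which corresponds to
\cite[Theorem 18.1]{BK3} (Theorem \ref{motivic theorem}). One of its two implications needs
the algebraic Sato--Tate conjecture over $K_0$. This hypothesis is used in \cite{BK3} as well,
though it is not repeated in the statement of Theorem 18.1. We show that it is necessary
for the conclusion; see Remark \ref{hypothesis over K0}.

\section{Sato--Tate groups of \texorpdfstring{$l$}{l}-adic representations}
\label{groups}

Fix a number field $K$ with absolute Galois group $G_K$, an integer $n$, a prime $l$, and an
embedding $\Q_l \hookrightarrow \C$. Let $\chi_c$ be the $l$-adic cyclotomic character. Let
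$\psi_l$ be a nondegenerate bilinear form on a finite dimensional $\Q_l$-vector space
$V_l \neq 0$, let $\GIso$ be its group of similitudes, and let $\chi$ be the similitude
character. We consider a continuous representation $\rho_l\colon G_K \to \GIso(\Q_l)$
satisfying two conditions.
\begin{itemize}
\item[{\bf (P1)}] $\chi \circ \rho_l = \chi_c^{-n}$.
\item[{\bf (P2)}] There is a finite set $S$ of primes of $K$, containing those above $l$, such
that at each $v \notin S$ the representation is unramified and the eigenvalues of an arithmetic
Frobenius have complex absolute value $(Nv)^{-n/2}$.
\end{itemize}
Both are among the standing assumptions of \cite[\S 4]{BK3}. Primes lying above $S$ are
omitted from now on.

The two versions of the conjecture correspond to two choices of a representation $r$, a
character $\nu$, and a central cocharacter $w$:
$$
\begin{array}{llll}
\text{(I)} & r = \rho_l, & \nu(g) = \chi(g), & w(t) = t^{-n}\Id; \\[3pt]
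\text{(II)} & r = \widetilde\rho_l = (\rho_l, \chi_c), \quad & \nu(g,z) = z, \quad &
w(t) = (t^{-n}\Id,\, t^2).
\end{array}
$$
Everything below applies to either choice. For a finite extension $L/K$, let $\cG_L$ be the
Zariski closure of $r(G_L)$ in $\GIso(\C)$ (resp.\ in $\GIso(\C) \times \C^\times$), and put
$$
A_L := \cG_L \cap \Ker \nu .
$$
The group $\cG_L$ has finite index in $\cG_K$, so it contains the identity component
$\cG_K^\circ$. The argument for the next lemma is due to Deligne (cf.\ \cite[\S 8.3]{Se12},
\cite[\S 2.1]{Jo}).

\begin{lemma}\label{weight}
We have $w(\C^\times) \subset \cG_K^\circ$ and $\cG_L = w(\C^\times)\, A_L$.
\end{lemma}

\begin{proof}
Let $F$ be a Frobenius element at a prime $v$, and let $d \in \cG_K$ be the semisimple part of
$r(F)$. Choose a basis in which $d$ and $w$ are diagonal. The Zariski closure of $d^{\Z}$ is
the intersection of the kernels of the characters $m$ of the diagonal torus such that $m(d)=1$.
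For such an $m$, write $m(w(t)) = t^k$. By {\bf (P2)} we have $(Nv)^{k/2} = |m(d)| = 1$, so
$k=0$. Hence the connected group $w(\C^\times)$ lies in $\cG_K$, which gives the first claim.
The second follows because $\nu \circ w$ is surjective, except in case (I) with $n=0$, where
$A_L = \cG_L$ by {\bf (P1)}.
\end{proof}

We recall the structure theorem for maximal compact subgroups
\cite[Chap.\ XV, Theorem 3.1]{Ho}; for reductive groups it is the Cartan decomposition.
A Lie group $A$ with finitely many components has maximal compact subgroups. For each of them,
say $U$, there is a subset $P \subset A^\circ$, stable under conjugation by $U$, such that
multiplication $P \times U \to A$ is bijective and every compact subgroup of $A$ is conjugated
into $U$ by an element of $P$. This has the following consequences.
\begin{itemize}
\item[{\bf (C1)}] $A = A^\circ U$, and every compact subgroup of $A$ has an
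$A^\circ$-conjugate in $U$.
\item[{\bf (C2)}] If $A' \subset A$ is an open subgroup, then $U \cap A'$ is a maximal compact
subgroup of $A'$. (Apply {\bf (C1)} to a maximal compact subgroup of $A'$.)
\item[{\bf (C3)}] Elements $a, b \in U$ which are conjugate in $A$ are conjugate in $U$. (If
$pka = bpk$ with $p \in P$ and $k \in U$, then $p \cdot ka = bpb^{-1} \cdot bk$, so $ka = bk$.)
\end{itemize}

Let $U_L$ be a maximal compact subgroup of $A_L$, with Haar probability measure $\mu_L$. For a
Frobenius element $F \in G_L$ at a prime $u$ of $L$, put
$$
e(F) := \text{the semisimple part of } \; w\big((Nu)^{-1/2}\big)\, r(F).
$$
By {\bf (P1)} and Lemma \ref{weight} this element lies in $A_L$. By {\bf (P2)} its eigenvalues
have absolute value $1$, so it lies in a compact subgroup of $A_L$. Thus we may choose
\begin{equation}\label{class}
s_u \in U_L \quad \text{conjugate to $e(F)$ in $\cG_L$.}
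\end{equation}
By Lemma \ref{weight}, conjugacy under $\cG_L$ is the same as conjugacy under $A_L$. So by
{\bf (C3)}, condition \eqref{class} determines $s_u$ up to conjugacy in $U_L$, independently of $F$.

\begin{definition}
The \emph{Sato--Tate conjecture over $L$} is the statement that the classes of the $s_u$,
ordered by $Nu$, are equidistributed in the space of conjugacy classes of $U_L$ for the image of
$\mu_L$. By {\bf (C1)} it does not depend on the choice of $U_L$.
\end{definition}

\begin{remark}\label{dictionary}
In the notation of \cite{BK3}, $A_L$ is the group of complex points of
$G^{\mathrm{alg}}_{l,L,1}$ in case (I) and of $\widetilde{G^{\mathrm{alg}}_{l,L,1}}$ in case
(II). The algebraic Sato--Tate conjectures, which are assumed in \cite[\S 11]{BK3}, say that
these groups have reductive models over $\Q$ independent of $l$. Under them, $U_L$ is by
definition the group $\ST_L(V,\psi)$ (resp.\ $\widetilde{\ST_L}(V,\psi)$) of that paper. We shall
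not need the models. Working with geometric Frobenius would invert each $s_u$, which does not
affect equidistribution.
\end{remark}

\section{Reduction to cyclic extensions}
\label{reduction}

The group $G_K$ maps onto the component group of the Zariski closure of $\rho_l(G_K)$. Let $K_0$
be the fixed field of the kernel, and put $\Gamma := \Gal(K_0/K)$. Projecting first to $\GIso(\C)$
in case (II), we obtain in both cases a homomorphism
$$
\varphi\colon \cG_K \to \Gamma, \qquad \varphi(\cG_K^\circ) = 1, \qquad
\varphi(r(\sigma)) = \sigma|_{K_0} \quad \text{for } \sigma \in G_K.
$$
Put $U := U_K$. By Lemma \ref{weight} and {\bf (C1)} we have $\cG_K = \cG_K^\circ\, U$, so
$\varphi(U) = \Gamma$.

Let $K \subset L \subset K_0$. The subgroup $\varphi^{-1}(\Gal(K_0/L))$ is Zariski open and closed
in $\cG_K$, and it meets the dense subset $r(G_K)$ in $r(G_L)$. It is therefore equal to $\cG_L$.
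By {\bf (C2)} we may take
\begin{equation}\label{UL}
U_L = \{ g \in U \colon \varphi(g) \in \Gal(K_0/L) \},
\end{equation}
an open subgroup of index $[L:K]$ in $U$.

For any continuous function $f$ on $U_L$, not necessarily a class function, put
$$
D_L(f,x) := \sum_{Nu \le x} \int_{U_L} f(h^{-1} s_u h)\, d\mu_L(h) \; - \;
\Li(x) \int_{U_L} f \, d\mu_L .
$$
Averaging over conjugation turns $f$ into a continuous class function with the same integral.
Also, by Landau's prime ideal theorem, the number of primes $u$ with $Nu \le x$ is asymptotic to
$\Li(x)$. Hence the Sato--Tate conjecture over $L$ says exactly that $D_L(f,x) = o(\Li(x))$ for
every such $f$.

\begin{proposition}\label{comparison}
Let $K \subset L \subset K_0$, and let $f$ be a continuous function on $U$ vanishing outside $U_L$.
Then
$$
\big|\, D_L(f,x) - [L:K]\, D_K(f,x) \,\big| \; \le \; [L:\Q]\, \|f\|_\infty \sqrt{x}.
$$
\end{proposition}

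\begin{proof}
The terms involving $\Li(x)$ cancel, because $\mu_L = [L:K]\,\mu_K|_{U_L}$. A prime of $L$ of norm
at most $x$ and of degree greater than $1$ over $K$ lies above a rational prime $\le \sqrt{x}$, so
there are at most $[L:\Q]\sqrt{x}$ such primes. It remains to prove, for each prime $v$ of $K$, that
\begin{equation}\label{local}
[L:K] \int_U f(g^{-1} s_v g)\, d\mu_K(g) \; = \sum_{u \mid v,\ Nu = Nv} \,
\int_{U_L} f(h^{-1} s_u h)\, d\mu_L(h).
\end{equation}

Let $F \in G_K$ be a Frobenius element at a prime $\bar v$ of $\overline K$ above $v$. By
{\bf (C1)} we may take $s_v = p\, e(F)\, p^{-1}$ with $p \in A_K^\circ$. Unipotent elements and
$w(\C^\times)$ lie in $\cG_K^\circ$, so $\varphi(s_v) = F|_{K_0}$. Splitting $U$ into cosets, we
write the left side of \eqref{local} as
\begin{equation}\label{cosets}
\sum_{gU_L \in U/U_L} \, \int_{U_L} f(h^{-1}\, g^{-1} s_v g\, h)\, d\mu_L(h).
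\end{equation}
For each representative $g$, choose any $\sigma \in G_K$ with $\sigma|_{K_0} = \varphi(g)$. By
\eqref{UL}, these $\sigma$ represent $G_K/G_L$, and the term of $g$ vanishes unless
$\sigma^{-1} F \sigma \in G_L$, that is, unless $F$ fixes the coset $\sigma G_L$.

Since $v$ is unramified in $L$, the map $\sigma G_L \mapsto u = \sigma^{-1}(\bar v) \cap L$
identifies the orbits of $F$ on $G_K/G_L$ with the primes of $L$ above $v$, the size of an orbit
being the residue degree. So the fixed cosets correspond to the primes on the right side of
\eqref{local}. For such a coset, $\sigma^{-1} F \sigma \in G_L$ is a Frobenius element at $u$, and
$e(\sigma^{-1} F \sigma) = r(\sigma)^{-1} e(F)\, r(\sigma)$ because $Nu = Nv$. Therefore
$$
g^{-1} s_v g = c^{-1}\, e(\sigma^{-1} F \sigma)\, c, \qquad \text{where } c := r(\sigma)^{-1} p^{-1} g.
$$
Now $\varphi(c) = 1$, so $c \in \cG_L$. Thus $g^{-1} s_v g \in U_L$ satisfies \eqref{class} and may
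be taken as $s_u$. This turns \eqref{cosets} into the right side of \eqref{local}.
\end{proof}

\begin{theorem}\label{main theorem}
Assume {\bf (P1)} and {\bf (P2)}. For $r = \rho_l$, and likewise for $r = \widetilde\rho_l$, the
following conditions are equivalent:
\begin{itemize}
\item[(1)] the Sato--Tate conjecture holds over $K$;
\item[(2)] it holds over every field $L$ with $K \subset L \subset K_0$;
\item[(3)] it holds over every field $K_1$ with $K \subset K_1 \subset K_0$ and $K_0/K_1$ cyclic.
\end{itemize}
\end{theorem}

\begin{proof}
A continuous function on $U_L$ extends by zero to a continuous function on $U$, so (1) implies (2)
by Proposition \ref{comparison}. Clearly (2) implies (3).

Assume (3), and let $f$ be continuous on $U$. For $\tau \in \Gamma$, let $f_\tau$ equal $f$ on the
open and closed set $U \cap \varphi^{-1}(\tau)$ and $0$ elsewhere, and let $K_\tau \subset K_0$ be
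the fixed field of $\tau$. Then $K_0/K_\tau$ is cyclic, $f_\tau$ vanishes outside $U_{K_\tau}$, and
$f = \sum_\tau f_\tau$. By Proposition \ref{comparison},
\begin{equation}\label{formula}
D_K(f,x) = \sum_{\tau \in \Gamma} \frac{D_{K_\tau}(f_\tau, x)}{[K_\tau : K]}
+ O\big(\|f\|_\infty \sqrt{x}\,\big).
\end{equation}
The right side is $o(\Li(x))$, which proves (1).
\end{proof}

By Remark \ref{dictionary}, this contains both cases of \cite[Theorem 11.12]{BK3}.

\begin{remark}\label{covering}
Formula \eqref{formula} also transfers error terms from the fields $K_\tau$ to $K$. Moreover,
$D_K(f,x)$ does not change when $f$ is conjugated by an element of $U$. So in (3) one may use any
family of intermediate fields $L$ such that the conjugates of the groups $\Gal(K_0/L)$ cover
$\Gamma$. On the other hand, Proposition \ref{comparison} shows that the conjecture over $K_0$ alone
is precisely the conjecture over $K$ for test functions supported on $U_{K_0}$.
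\end{remark}

\begin{remark}
Lemma \ref{weight} also recovers the comparison of the two conjectures made in
\cite[\S\S 6--7]{BK3}. Write $A$ and $\widetilde A$ for $A_K$ in cases (I) and (II), both viewed in
$\GIso(\C)$. The group $\cG_K$ of case (II) projects onto that of case (I), and its elements $(g,z)$
satisfy $\chi(g) = z^{-n}$ by {\bf (P1)}. Hence $\widetilde A \subset A$. Any $g \in A$ lifts to some
$(g,t^2)$ with $t^{2n} = 1$, and dividing by $w(t)$ gives $t^n g = \pm g \in \widetilde A$. So
$[A : \widetilde A] \le 2$. The elements $e(F)$ are the same in the two cases. Thus the two
conjectures coincide if the index is $1$, and the conjecture of case (I) is false if it is $2$.
\end{remark}

\section{Application to motives}
\label{motives}

Let $M$ be a homogeneous motive of weight $n \neq 0$ over $K$, in one of the semisimple Tannakian
categories of polarized motives of \cite[\S 13]{BK3}. The main examples are the motives for absolute
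Hodge cycles \cite[\S 6]{DM} and for motivated cycles \cite{An}. The $l$-adic realization $\rho_l$ of
$M$ satisfies {\bf (P1)} because of the polarization. It satisfies {\bf (P2)} by the Weil conjectures
\cite{D74}, being a summand of a twisted cohomology group of a smooth projective variety.

Let $\cM_L$ be the group of complex points of the motivic Galois group of $M$ over $L$ in case (I), and
of $M \oplus \Q(1)$ over $L$ in case (II). It is reductive, and $\cG_L \subset \cM_L \subset \cM_K$. Put
$$
B_L := \cM_L \cap \Ker\nu .
$$
This is the group $\AST_L(M)(\C)$ (resp.\ $\widetilde{\AST_L}(M)(\C)$) of \cite{BK3}, and the inclusion
$A_L \subset B_L$ is the map denoted there by $\gpast_{l,L}$ (resp.\ $\widetilde{\gpast}_{l,L}$). The
\emph{Sato--Tate conjecture for $M$ over $L$} asserts that the classes of the elements $e(F)$ are
equidistributed in a maximal compact subgroup of $B_L$. Since $\nu \circ w$ is surjective, we have
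$\cM_L = w(\C^\times) B_L$. Hence $A_L = B_L$ if and only if $\cG_L = \cM_L$.

\begin{lemma}\label{descent}
Let $K \subset L \subset E$ be number fields with $E/L$ Galois. If $A_E = B_E$, then $A_L = B_L$.
\end{lemma}

\begin{proof}
Let $T$ be a space obtained from the complexified representation $r$ by sums, tensor products and
duals. The invariants $T^{\cM_L}$ are the complexification of the space of cycles over $L$ (morphisms
from the unit object to the corresponding motive). Cycles over $L$ are the Galois invariant cycles over
$E$. Therefore
$$
T^{\cM_L} = (T^{\cM_E})^{G_L} = (T^{\cG_E})^{G_L} = T^{\cG_L}.
$$
The group $\cG_L$ is reductive, since it contains $\cG_E = \cM_E$ with finite index. A reductive subgroup
of a general linear group is the full group fixing its tensor invariants \cite[Prop.\ 3.1]{D82}. So
$\cM_L \subset \cG_L$.
\end{proof}

\begin{theorem}\label{motivic theorem}
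Assume that $\gpast_{l,K}$ is an isomorphism. In each of the cases {\rm (I)} and {\rm (II)}, the following
conditions are equivalent:
\begin{itemize}
\item[(1)] the Sato--Tate conjecture for $M$ holds over $K$, and $A_{K_0} = B_{K_0}$;
\item[(2)] the Sato--Tate conjecture for $M$ holds over every field $K_1$ with
$K \subset K_1 \subset K_0$ and $K_0/K_1$ cyclic.
\end{itemize}
\end{theorem}

\begin{proof}
If $A_{K_0} = B_{K_0}$, then $A_L = B_L$ for all $K \subset L \subset K_0$ by Lemma \ref{descent}, and
Theorem \ref{main theorem} applies. So we only have to show that (2) implies $A_{K_0} = B_{K_0}$.

We have $\dim \cG_K = \dim \cM_K$. In case (I) this holds by assumption. Case (II) follows, because the
projection $(g,z) \mapsto g$ has finite kernel on $\cM_K$, where $\chi(g) = z^{-n}$. Hence $A_{K_0}$ is a
union of components of $B_{K_0}$. The conjecture for $M$ over $K_0$ implies that every conjugacy class of
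$\pi_0(B_{K_0})$ contains the image of some $e(F) \in A_{K_0}$. A finite group is not the union of the
conjugates of a proper subgroup, so $A_{K_0} = B_{K_0}$.
\end{proof}

\begin{remark}\label{hypothesis over K0}
Theorem 18.1 of \cite{BK3} is proved there by applying Theorem 11.12, whose hypotheses include the equality
$A_{K_0} = B_{K_0}$. With that hypothesis it follows from Theorem \ref{motivic theorem}, and its assumptions
on strict compatibility, homotheties and cyclotomic fields can be dropped. Its printed statement, however,
mentions only $\gpast_{l,K}$. Under that assumption alone we have proved the implication from the fields
$K_1$ to $K$, and we have shown that the conclusion of the opposite implication forces $A_{K_0} = B_{K_0}$.

We do not claim that the equality over $K$ implies the one over $K_0$ in general. It does so whenever
$\cM_E$ is connected for some finite Galois extension $E/K_0$: then $\cG_E = \cM_E$ by comparing dimensions,
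and Lemma \ref{descent} applies.
\end{remark}

\begin{example}
Let $X/K$ be an abelian variety of any dimension, and let $l$ be any prime. The representation on
$H^1_{\mathrm{et}}(X_{\overline K}, \Q_l)$ satisfies {\bf (P1)} and {\bf (P2)} with $n=1$. So
Theorem \ref{main theorem} holds unconditionally for Serre's Sato--Tate group of $X$. If for instance $\Gamma$
is the simple group of order $168$, then by Remark \ref{covering} it suffices to verify the conjecture over
three fields, fixed by cyclic subgroups of orders $3$, $4$ and $7$.
\end{example}

\end{document}
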